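\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\AC}{\mathcal{AC}^n}
\allowdisplaybreaks

\begin{document}

\title[Weighted inequalities for intermediate derivatives]{Weighted inequalities
for intermediate derivatives and the Hardy inequality with three weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0\le j<n$, $1<p<\infty$, $0<q,r<\infty$, and let $v$ be a Muckenhoupt weight.
We characterize the pairs of Borel measures $\mu,\nu$ on the line for which
\[
\|f^{(j)}\|_{L^q(\mu)}\le C\big(\|f^{(n)}\|_{L^p(v)}+\|f\|_{L^r(\nu)}\big),
\]
and we determine the best constant up to a factor independent of the measures.
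For $n=1$, a change of variables removes the Muckenhoupt condition. This solves the
problem of the Hardy inequality with three weights in the range $q<\max\{p,r\}$,
$p\ne r$, which is not covered by the criteria of Oinarov and Maz'ya. The proof
uses discretization and antidiscretization, and no duality. The covering of the
line is adapted to the function as well as to the weights.
\end{abstract}

\maketitle

\section{Introduction}

In 1913, Landau~\cite{La} showed that bounds for a function and for its second
derivative force a bound for the first derivative. Through the work of Kolmogorov,
Gagliardo and Nirenberg, this observation grew into a family of inequalities for
intermediate derivatives, see~\cite{KZ}. Differential operators with variable
coefficients call for weighted versions. On the real line these take the form
\begin{equation}\label{main}
\bigg(\int_\R|f^{(j)}|^q\,d\mu\bigg)^{\frac1q}\le
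C\bigg[\bigg(\int_\R|f^{(n)}|^p v\bigg)^{\frac1p}
+\bigg(\int_\R|f|^r\,d\nu\bigg)^{\frac1r}\bigg],\qquad 0\le j<n.
\end{equation}
For $p=q=r=2$ and $j=0$, this is a lower bound for the spectrum of the problem
$(-1)^n(vy^{(n)})^{(n)}+\nu y=z\mu y$. For $p\neq r$, it describes the energy
space of an equation with a nonlinear absorption term. Infinite atoms of $\nu$
impose zeros on $f$, so~\eqref{main} also contains Hardy inequalities with
multipoint boundary conditions.

The first-order case is known as the \emph{Hardy inequality with three weights}:
\begin{equation}\label{three}
\bigg(\int_\alpha^\beta|f|^qw\bigg)^{\frac1q}\le
C\bigg[\bigg(\int_\alpha^\beta|f'|^pv\bigg)^{\frac1p}
+\bigg(\int_\alpha^\beta|f|^ru\bigg)^{\frac1r}\bigg].
\end{equation}
Oinarov~\cite{Oi} characterized it when $\max\{p,r\}\le q$ and when $q<p=r$.
For other approaches, see~\cite{CR,SU}. Maz'ya~\cite{Ma05,Ma06} used conductor
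inequalities to treat arbitrary measures when $\max\{p,r\}\le q$, and also
obtained a second-order result for nonnegative functions. To the best of our
knowledge, no criterion for general weights has been available in the range
\begin{equation}\label{range}
q<\max\{p,r\},\qquad p\ne r.
\end{equation}

Less is known for $n\ge2$. Sufficient conditions, which become necessary for
suitably regular weights, are given in~\cite{BH,KZ}. Embeddings with $j=0$ and
$p=r$ are studied in~\cite{MO,Ma11}. Recent weighted Gagliardo--Nirenberg
inequalities, such as those of~\cite{Ca,DS}, concern special classes of weights,
mainly Muckenhoupt and homogeneous ones.

We characterize~\eqref{main} for all orders, all $1<p<\infty$ and $0<q,r<\infty$,
arbitrary measures $\mu,\nu$, and $v\in A_p$. For~\eqref{three} no condition of
Muckenhoupt type is needed, so the range~\eqref{range} is settled. We do not treat
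$p=1$, nor weights $v\notin A_p$ when $n\ge2$.

The plan of the proof comes from the work of Gogatishvili, Pick and
\"Unver~\cite{GPU} on inequalities between Hardy and Copson operators. They cut
the half-line into intervals, solve a local problem on each interval, join the
pieces with the help of geometric sequences, and convert the resulting discrete
condition into an integral one. Duality is never used, so small exponents cause
no harm. We need the same feature, since $q$ and $r$ may be less than $1$.

In~\cite{GPU} the intervals are determined by one of the weights. In our problem
such a choice is not available. For $n=1$ and $v=1$, a bump of height $h$ over an
interval $J$ contributes $h^p|J|^{1-p}$ and $h^r\nu(J)$ to the two integrals on
the right of~\eqref{main}. If $p\ne r$, the length that balances them depends on
$h$. In the range~\eqref{range} one must combine many bumps of different heights,
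and hence of different lengths. We therefore let the function take part in the
choice of the intervals. For $n\ge2$ there are two further obstacles: test
functions may have to vanish at prescribed points, and the maximum of two test
functions is not a test function. We overcome the first with a Newton expansion
that has no cancellation, and the second by discretizing finitely many functions
at once.

Some other ingredients have older roots. The light intervals defined below are a
variant of Otelbaev's averaging function~\cite{MO}, and our stopping rule is in
the spirit of the Fefferman--Phong lemma~\cite{Fe}. Criteria expressed by the
integrability of a maximal function appear in~\cite{Ve}. The division into
critical and noncritical pairs imitates the embedding theorem for
Musielak--Orlicz spaces~\cite[\S8]{Mu}.

Section~\ref{S:main} contains the main results, and Section~\ref{S:three} applies
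them to~\eqref{three}. Auxiliary facts are gathered in Section~\ref{S:back}. The
discretization is carried out in Section~\ref{S:disc}, and the main results are
proved in Section~\ref{S:proofs}.

The constants implicit in $\lesssim$ and $\approx$ depend only on $n,p,q,r$ and
the $A_p$ constant of $v$. The letter $\kappa$ stands for a small positive
constant of the same kind. An \emph{interval} $J$ is nonempty, open and bounded,
and $sJ$ is the concentric interval of length $s|J|$. Functions and polynomials
are real. We use the conventions $0\cdot\infty=0/0=0$, $\sup\emptyset=0$ and
$\inf\emptyset=\infty$.

\section{Main results}\label{S:main}

Fix integers $0\le j<n$ and exponents $1<p<\infty$, $0<q,r<\infty$. Let
$v\in A_p(\R)$, and let $\mu,\nu$ be nonnegative Borel measures on $\R$, not
necessarily locally finite. We assume that the support of $\nu$ has at least $n$
points, so that the right side of~\eqref{main} vanishes only for $f=0$. Let $\AC$
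be the class of all $f\in C^{n-1}(\R)$ with $f^{(n-1)}$ locally absolutely
continuous.

For an interval $J$, put
\[
V(J)=\bigg(\int_Jv^{1-p'}\bigg)^{\frac1{p'}},\qquad
T(J)=\inf\big\{\|P\|_{L^r(J,\nu)}: P\text{ monic of degree }n-1\big\}.
\]
Thus $T(J)=\nu(J)^{1/r}$ if $n=1$. Given $\lambda>0$, we call $J$
\emph{$\lambda$-light} if
\[
V(J)\,T(J)\le\lambda^{\frac1r-\frac1p}.
\]
Define $K(x,\lambda)$ as the supremum of $|P^{(j)}(x)|$ over all intervals $I$
centred at $x$ and all polynomials $P$ of degree at most $n$ such that
\begin{equation}\label{adm}
\sup_I|P|\le\lambda^{\frac1p}|I|^{n-1}V(I),\qquad \int_I|P|^r\,d\nu\le\lambda .
\end{equation}
Note that $K$ does not depend on $\mu$. For $t>0$, a pair $(J,\lambda)$ is
\emph{$t$-critical} if
\[
0<\lambda\le1,\qquad 2J\text{ is $\lambda$-light},\qquad
\int_JK(y,\lambda)^q\,d\mu(y)>t^q\lambda .
\]
Finally, let
\[
H_t(x)=\sup\{K(x,\lambda):(J,\lambda)\text{ is $t$-critical and }x\in J\}.
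\]

\begin{thm}\label{T:main}
The following statements are equivalent.

{\rm(a)} Inequality \eqref{main} holds for all $f\in\AC$.

{\rm(b)} Inequality \eqref{main} holds for all compactly supported $f\in\AC$.

{\rm(c)} $H_t\in L^q(\mu)$ for some $t>0$.

\noindent In both {\rm(a)} and {\rm(b)}, the least admissible $C$ is comparable to
\[
D=\inf\{t>0:\|H_t\|_{L^q(\mu)}\le t\}.
\]
\end{thm}

The criterion simplifies when $j=n-1$. This case includes the first-order
inequality and Landau's case $j=1$, $n=2$. Write
\[
a_J=\mu(J),\qquad b_J=V(2J)^{-p},\qquad c_J=T(2J)^r,\qquad
E(J,h)=\max\{h^pb_J,\,h^rc_J\}.
\]
Considering only intervals with $c_J<\infty$, set
\begin{gather*}
G_t(x)=\sup\{h>0: E(J,h)\le1\text{ and }h^qa_J>t^qE(J,h)
\text{ for some }J\ni x\},\\
A=\sup_J\frac{a_J^{1/q}}{\max\{b_J^{1/p},c_J^{1/r}\}}.
\end{gather*}
If $p\ne r$, let $\theta=(r-q)/(r-p)$.

\begin{thm}\label{T:top}
Let $j=n-1$. The least admissible $C$ in \eqref{main} is comparable to
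\[
D'=\inf\{t>0:\|G_t\|_{L^q(\mu)}\le t\}.
\]
In particular, the following hold.

{\rm(i)} For $\max\{p,r\}\le q$, we have $C\approx A$.

{\rm(ii)} For $q<\min\{p,r\}$, inequality \eqref{main} is equivalent to
\[
\int_\R\sup_{J\ni x}\,\min\Big\{\Big(\frac{a_J}{b_J}\Big)^{\frac q{p-q}},
\Big(\frac{a_J}{c_J}\Big)^{\frac q{r-q}}\Big\}\,d\mu(x)<\infty .
\]

{\rm(iii)} For $p\le q<r$, inequality \eqref{main} holds exactly when $A<\infty$
and, for some $t>A$,
\[
\int_\R\sup\Big\{\Big(\frac{a_J}{c_J}\Big)^{\frac q{r-q}}: J\ni x,\
b_J^\theta c_J^{1-\theta}<\frac{a_J}{t^q}\le c_J^{q/r}\Big\}\,d\mu(x)<\infty .
\]

{\rm(iv)} For $r\le q<p$, inequality \eqref{main} holds exactly when $A<\infty$
and, for some $t>A$,
\[
\int_\R\sup\Big\{\Big(\frac{a_J}{b_J}\Big)^{\frac q{p-q}}: J\ni x,\
b_J^\theta c_J^{1-\theta}<\frac{a_J}{t^q}\le b_J^{q/p}\Big\}\,d\mu(x)<\infty .
\]
\end{thm}

\begin{rem}
The theorems also characterize the multiplicative inequality
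\[
\|f^{(j)}\|_{L^q(\mu)}\le C_\vartheta\|f^{(n)}\|_{L^p(v)}^{\vartheta}
\|f\|_{L^r(\nu)}^{1-\vartheta},\qquad 0<\vartheta<1,
\]
for functions with both factors finite. Let $D_\tau$ be the value of $D$ for the
measures $\mu$ and $\tau^r\nu$. For $0\le x,y<\infty$, the number
$\inf_{\tau>0}\tau^{\vartheta-1}(x+\tau y)$ lies between
$x^\vartheta y^{1-\vartheta}$ and twice this value. Hence
$C_\vartheta\approx\sup_{\tau>0}\tau^{1-\vartheta}D_\tau$.
\end{rem}

\section{The Hardy inequality with three weights}\label{S:three}

Let $-\infty\le\alpha<\beta\le\infty$, and let $u,v,w$ be nonnegative measurable
functions on $(\alpha,\beta)$. In this section we drop the assumption $v\in A_p$.
We only require that $u$ is not zero a.e., that $0<v<\infty$ a.e., and that
$v^{1-p'}$ is locally integrable. Let $y$ be a primitive of $v^{1-p'}$.

\begin{thm}\label{T:three}
Let $1<p<\infty$ and $0<q,r<\infty$. All assertions of Theorem~\ref{T:top} apply to
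inequality \eqref{three} for locally absolutely continuous functions on
$(\alpha,\beta)$, if $\mu$ is the image of $w(s)\,ds$ under $y$ and
\[
a_J=\int_{y^{-1}(J)}w,\qquad b_J=|2J|^{1-p},\qquad c_J=\int_{y^{-1}(2J)}u .
\]
The constants of equivalence depend only on $p,q,r$.
\end{thm}

\begin{proof}
Since $y'>0$ a.e., both $y$ and $y^{-1}$ are increasing and locally absolutely
continuous. So $f$ is locally absolutely continuous if and only if
$g=f\circ y^{-1}$ is, and $\int|g'|^p=\int|f'|^pv$. If this integral is finite,
$g$ has a limit at each finite endpoint of the range of $y$, and we extend $g$ by
a constant beyond that point. Let $\nu$ be the image of $u(s)\,ds$ under $y$. Then
\eqref{three} is equivalent, with the same constant, to \eqref{main} with $n=1$,
$j=0$ and the weight $1$ in place of $v$. Apply Theorem~\ref{T:top}.
\end{proof}

\begin{rem}
If $y(\alpha+)$ is finite, the boundary condition $f(\alpha+)=0$ is imposed by
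adding to $\nu$ an infinite atom at $y(\alpha+)$. If $y(\alpha+)=-\infty$, this
boundary condition does not affect the criterion, by Theorem~\ref{T:main}(b). The
same applies at $\beta$.
\end{rem}

\begin{rem}
The condition $A<\infty$ alone does not suffice, even when $q$ lies between $p$
and $r$. Take $n=1$, $v=1$, $p\le q<r$, and
\[
\nu=\sum_{i\ge1}\delta_{2^i},\qquad \mu=\sum_{i\ge1}i^{\frac qr-1}\delta_{2^i}.
\]
If $J$ contains $m$ of the atoms, then $a_J\lesssim m^{q/r}$ and $c_J\ge m$, so
$A<\infty$. Let $f$ be piecewise linear, with $f(2^i)=i^{-1/r}$ for $1\le i\le N$
and $f=0$ outside $(1,2^{N+1})$. Then $\|f'\|_{L^p}\lesssim1$, while
$\int|f|^q\,d\mu=\int|f|^r\,d\nu=\sum_{i\le N}1/i$. Thus \eqref{main} fails.
\end{rem}

\section{Background material}\label{S:back}

We return to the assumptions of Section~\ref{S:main}. H\"older's inequality and
the definition of $A_p$ give
\begin{equation}\label{Ap1}
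\int_J|g|\le V(J)\bigg(\int_J|g|^pv\bigg)^{\frac1p},\qquad
|J|^p\le V(J)^p\int_Jv\lesssim|J|^p .
\end{equation}
We also use the following standard facts~\cite[Chapter 7]{Gr}. The
Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^p(v)$. Since
$v^{1-p'}\in A_{p'}$, there is $\delta>0$, depending only on $p$ and the $A_p$
constant of $v$, such that
\begin{equation}\label{Ap2}
V(2J)\lesssim V(J),\qquad
V(I)\lesssim\Big(\frac{|I|}{|J|}\Big)^{\delta}V(J)\quad\text{for }I\subset J .
\end{equation}

Moving each complex root of a monic polynomial to the nearest point of
$\overline J$ does not increase its modulus on $J$. So in the definition of $T(J)$
we may take all roots in $\overline J$. Choose $n$ points of the support of $\nu$.
Any $n-1$ roots stay at a fixed positive distance from one of them, so $T(J)>0$
once $J$ contains all $n$ points. As $T$ is monotone and $V(sJ)\to\infty$, the
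interval $sJ$ is not $\lambda$-light when $s$ is large.

Multiplying $P$ in~\eqref{adm} by a constant shows that
\begin{equation}\label{scal}
s^{\frac1{\max\{p,r\}}}K(x,\lambda)\le K(x,s\lambda)\le
s^{\frac1{\min\{p,r\}}}K(x,\lambda),\qquad s\ge1 .
\end{equation}
If $(I,P)$ satisfies~\eqref{adm} and $0<\varepsilon<1$, then $(1-\varepsilon)P$
satisfies it on every subinterval of $I$ sufficiently close to $I$. Hence
$K(\cdot,\lambda)$ is lower semicontinuous. So are $H_t$ and $G_t$, because our
intervals are open.

The first lemma chooses the nodes in Newton's interpolation formula so that its
terms do not cancel.

\begin{lem}\label{L:newton}
Let $m\ge0$ and $g\in C^m(\overline J)$. There are points
$x_0,\dots,x_{m-1}\in\overline J$, numbers $\xi_0,\dots,\xi_{m-1}$, and a
continuous function $\varphi$ with values in the range of $g^{(m)}/m!$ such that,
with $\omega_i(x)=\prod_{l<i}(x-x_l)$,
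\[
g=\sum_{i<m}\xi_i\omega_i+\varphi\,\omega_m,\qquad
|g|=\sum_{i<m}|\xi_i\omega_i|+|\varphi\,\omega_m|\qquad\text{on }\overline J.
\]
\end{lem}

\begin{proof}
For $m=0$, take $\varphi=g$. For $m\ge1$, let $x_0$ minimize $|g|$ on
$\overline J$, and put
\[
\xi_0=g(x_0),\qquad g_1(x)=\int_0^1g'(x_0+s(x-x_0))\,ds .
\]
Then $g=\xi_0+(x-x_0)g_1$. If $\xi_0\ne0$, then $g$ has constant sign and
$\xi_0(g-\xi_0)\ge0$. So in every case $|g|=|\xi_0|+|(x-x_0)g_1|$. Differentiation
under the integral shows that $g_1\in C^{m-1}(\overline J)$ and that the values of
$g_1^{(m-1)}/(m-1)!$ are averages of $g^{(m)}/m!$. Apply the induction hypothesis
to $g_1$.
\end{proof}

\begin{lem}\label{L:roots}
Let $\omega$ be a monic polynomial of degree $m$ whose roots are real and lie at
distances $d_1\le\dots\le d_m$ from $x$. For $1\le k\le m$,
\[
d_k\cdots d_m\le C_m\big(|\omega^{(k-1)}(x)|+d_k|\omega^{(k)}(x)|\big),
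\]
where $C_m$ depends only on $m$.
\end{lem}

\begin{proof}
We may assume that $d_k>0$ and, after an affine change of variable, that $x=0$ and
$d_k=1$. Then $\pm\omega/(d_{k+1}\cdots d_m)$ belongs to the compact family of
polynomials
\[
W(y)=\prod_{i\le k}(y-z_i)\prod_{i>k}(1-s_iy),\qquad
z_i,s_i\in[-1,1],\quad|z_k|=1 .
\]
Each such $W$ has degree at least $k$, has only real roots, and vanishes at $0$ to
order at most $k-1$. By Rolle's theorem, if a nonconstant polynomial has only real
roots, then so does its derivative, and each multiple root of the derivative is a
root of the polynomial. Hence $W^{(k-1)}(0)=W^{(k)}(0)=0$ would force $W$ to vanish
at $0$ to order at least $k+1$. So $|W^{(k-1)}(0)|+|W^{(k)}(0)|$ is positive on the
family, and by compactness it is bounded away from zero.
\end{proof}

For a nonempty finite set $F\subset\AC$, write $|F^{(i)}|=\max_{f\in F}|f^{(i)}|$
and $|F|=|F^{(0)}|$. Define
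\begin{gather*}
e_F(S)=\int_S|F^{(n)}|^pv+\int_S|F|^r\,d\nu,\qquad \Phi(F)=e_F(\R),\\
N_F(J)=\sup\{s\ge0: s|P|\le|F|\text{ on $J$ for some monic $P$ of degree }n-1\}.
\end{gather*}
We identify a single function $f$ with the set $\{f\}$. Clearly
$\Phi(F)\le\sum_{f\in F}\Phi(f)$, and $N_F(J)$ does not increase when $J$ grows.

\begin{lem}\label{L:N}
For every interval $J$,
\begin{gather}
N_F(J)\,T(J)\le e_F(J)^{\frac1r},\label{N1}\\
4^{1-n}N_F(J)\le|J|^{1-n}\sup_J|F|\le N_F(J)+\int_J|F^{(n)}|.\label{N2}
\end{gather}
\end{lem}

\begin{proof}
Inequality~\eqref{N1} follows from the definitions. By Chebyshev's theorem, a monic
polynomial of degree $n-1$ has supremum at least $(|J|/4)^{n-1}$ on $J$. This gives
the first inequality in~\eqref{N2}.

For the second, apply Lemma~\ref{L:newton} with $m=n-1$ to $f\in F$, and put
\[
s=\sum_{i<n-1}|\xi_i|\,|J|^{i+1-n}+\min_{\overline J}|\varphi| .
\]
On $J$ we have $|\omega_{n-1}|\le|J|^{n-1-i}|\omega_i|$. Hence
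$s|\omega_{n-1}|\le|f|$, and so $s\le N_F(J)$. We also have
$|\omega_i|\le|J|^i$, and the oscillation of $\varphi$ is at most
$\int_J|f^{(n)}|$. Therefore $|f|\le|J|^{n-1}\big(s+\int_J|f^{(n)}|\big)$ on $J$.
\end{proof}

Put $h(J,\lambda)=\lambda^{1/p}V(J)$. Let $X(J,\lambda)$ be the set of all
$f\in\AC$ with
\[
\int_J|f^{(n)}|^pv\le\lambda,\qquad\int_J|f|^r\,d\nu\le\lambda,\qquad
\sup_J|f|\le|J|^{n-1}h(J,\lambda).
\]
For each $J$, fix $\eta_J\in C_c^\infty(2J)$ with $0\le\eta_J\le1$, $\eta_J=1$ on
$J$, and $|\eta_J^{(i)}|\lesssim|J|^{-i}$ for $i\le n$.

\begin{lem}\label{L:cut}
Let $f\in X(2J,\lambda)$ and $h=h(2J,\lambda)$. Then
$|f^{(i)}|\lesssim h|J|^{n-1-i}$ on $2J$ for $0\le i<n$, and
$\Phi(\eta_Jf)\lesssim\lambda$.
\end{lem}

\begin{proof}
Let $P$ be the Taylor polynomial of $f$ of degree $n-1$ at the centre of $J$.
By~\eqref{Ap1}, $\int_{2J}|f^{(n)}|\le h$. So $|(f-P)^{(i)}|\le h|2J|^{n-1-i}$ on
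$2J$ for $i<n$. In particular, $|P|\lesssim h|J|^{n-1}$ there, and Markov's
inequality gives the first assertion. By the Leibniz rule,
$|(\eta_Jf)^{(n)}|\lesssim(|f^{(n)}|+h/|J|)\chi_{2J}$. The second assertion now
follows from~\eqref{Ap1} and $|\eta_Jf|\le|f|\chi_{2J}$.
\end{proof}

\section{Discretization}\label{S:disc}

We first solve the local problem on a light interval.

\begin{lem}\label{L:local}
Suppose that $2J$ is $\lambda$-light.

{\rm(i)} Every $f\in X(2J,\lambda)$ satisfies $|f^{(j)}|\lesssim K(\cdot,\lambda)$
on $J$.

{\rm(ii)} There are $g_0,\dots,g_n\in\AC$, supported in $2J$, such that
$\Phi(g_i)\lesssim\lambda$ and
\[
|f^{(j)}|\lesssim\max_i|g_i^{(j)}|\quad\text{on $J$, for all }f\in X(2J,\lambda).
\]
\end{lem}

\begin{proof}
Let $h=h(2J,\lambda)$. Lightness means that $hT(2J)\le\lambda^{1/r}$. So there is
a monic $P_0$ of degree $n-1$, with roots in $\overline{2J}$, such that
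$h\|P_0\|_{L^r(2J,\nu)}\le2\lambda^{1/r}$. Then $\kappa hP_0\in X(2J,\lambda)$. By
Lemma~\ref{L:cut}, we can fix a constant $B\approx1$ such that, for every
$f\in X(2J,\lambda)$, the function $\tilde f=f+BhP_0$ satisfies
\begin{equation}\label{tilde}
\tilde f^{(n-1)}\approx h\ \text{ on }\overline{2J},\qquad
\kappa\tilde f\in X(2J,\lambda).
\end{equation}

(i) Fix $x\in J$, and let $I\subset2J$ be the interval of length $|J|$ centred at
$x$. By~\eqref{Ap2}, $V(I)\approx V(2J)$. Apply Lemma~\ref{L:newton} to $\tilde f$
on $\overline I$ with $m=n-1$. Write $\omega=\omega_{n-1}$ and
\[
P_1=\sum_{i<n-1}\xi_i\omega_i+\varphi(x)\omega,\qquad
R=\tilde f-P_1=(\varphi-\varphi(x))\,\omega .
\]
Since $\varphi\approx h$, we have $|P_1|+h|\omega|\lesssim|\tilde f|$ on $I$. Thus
$\kappa P_1$, $\kappa h\omega$ and $\kappa hP_0$ satisfy~\eqref{adm}, and
\begin{equation}\label{polys}
|P_1^{(j)}(x)|+h|\omega^{(j)}(x)|+h|P_0^{(j)}(x)|\lesssim K(x,\lambda).
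\end{equation}
It remains to estimate $R^{(j)}(x)$. As $R(x)=0$, we may assume that $j\ge1$.

The function $R$ vanishes at the $n$ points $x,x_0,\dots,x_{n-2}$, counted with
multiplicity. Let $d_1\le\dots\le d_{n-1}$ be the distances from $x$ to
$x_0,\dots,x_{n-2}$. By Rolle's theorem, $R^{(i)}$ has a zero in
$S_i=[x-d_i,x+d_i]$ for $1\le i\le n-1$. If $d_j=0$, then $R^{(j)}(x)=0$ and we are
done. Otherwise let $I'\subset I$ be the interior of $S_{n-1}$, and put
$h'=h(I',\lambda)\le h$. Since $R^{(n)}=f^{(n)}$, we have $|R^{(n-1)}|\le h'$ on
$S_{n-1}$. Moreover,
\[
\max_{S_i}|R^{(i)}|\le2d_i\max_{S_{i+1}}|R^{(i+1)}|,\qquad 1\le i\le n-2 .
\]
Iterating this and applying Lemma~\ref{L:roots}, we obtain
\begin{equation}\label{rem}
|R^{(j)}(x)|\lesssim h'\,\frac{d_j\cdots d_{n-1}}{d_{n-1}}
\lesssim\frac{h'|\omega^{(j-1)}(x)|}{d_{n-1}}+h|\omega^{(j)}(x)| .
\end{equation}
Consider the polynomial $P_2(y)=h'\omega(y)(y-x)/d_{n-1}$ of degree $n$. On $I'$
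we have both $|P_2|\le h'|I'|^{n-1}$ and $|P_2|\le h|\omega|\lesssim|\tilde f|$. So
$\kappa P_2$ satisfies~\eqref{adm} on $I'$. Since
$P_2^{(j)}(x)=jh'\omega^{(j-1)}(x)/d_{n-1}$, the first term on the right
of~\eqref{rem} is $\lesssim K(x,\lambda)$. The second is covered by~\eqref{polys}.
As $f=P_1+R-BhP_0$, assertion (i) follows.

(ii) Apply Lemma~\ref{L:newton} to $\tilde f^{(j)}$ on $\overline J$ with
$m=n-1-j$. By~\eqref{tilde}, we obtain a set $\mathcal Q_f$ of at most $n$
polynomials of degree at most $m$, namely the $\xi_i\omega_i$ and $h\omega_m$, with
\[
|\tilde f^{(j)}|\approx\sum_{Q\in\mathcal Q_f}|Q|\quad\text{on }J .
\]
Let $\mathcal Q$ be the union of the sets $\mathcal Q_f$ over $f\in X(2J,\lambda)$.
It is bounded, by Lemma~\ref{L:cut}, and spans a space of some dimension $d\le n$.
Choose $Q_1,\dots,Q_d\in\mathcal Q$ whose determinant, in a fixed basis of this
space, is in modulus at least half the supremum over all such $d$-tuples. By
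Cramer's rule, every $Q\in\mathcal Q$ is a linear combination of $Q_1,\dots,Q_d$
with coefficients in $[-2,2]$.Take $f_i\in X(2J,\lambda)$ with $Q_i\in\mathcal Q_{f_i}$. For every
$f\in X(2J,\lambda)$, we then have
\[
|f^{(j)}|\le|\tilde f^{(j)}|+Bh|P_0^{(j)}|
\lesssim\sum_{i=1}^d|\tilde f_i^{(j)}|+h|P_0^{(j)}|\quad\text{on }J .
\]
Put $g_0=\eta_JhP_0$, $g_i=\eta_J\tilde f_i$ for $1\le i\le d$, and $g_i=0$ for
$i>d$. Lemma~\ref{L:cut} gives $\Phi(g_i)\lesssim\lambda$.
\end{proof}

\begin{lem}\label{L:K}
If $2J$ is $\lambda$-light, there are compactly supported $g_0,\dots,g_n\in\AC$
such that $\Phi(g_i)\lesssim\lambda$ and
$K(\cdot,\lambda)\lesssim\max_i|g_i^{(j)}|$ on $J$.
\end{lem}

\begin{proof}
Let $J_0=2^kJ$, where $k\ge0$ is the largest integer for which $2J_0$ is
$\lambda$-light. Let $g_0,\dots,g_n$ be the functions given by
Lemma~\ref{L:local}(ii) for $J_0$.

Fix $x\in J$ and a pair $(I,P)$ satisfying~\eqref{adm}, with $I$ centred at $x$. By
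Markov's inequality, $|P^{(n)}|\lesssim h(I,\lambda)/|I|$. So
$\kappa P\in X(I,\lambda)$ by~\eqref{Ap1}. By Lemma~\ref{L:cut}, the function
$f=\eta_{I/2}P$ satisfies $\Phi(f)\lesssim\lambda$. Also $f^{(j)}(x)=P^{(j)}(x)$.

Since $4J_0$ is not $\lambda$-light, \eqref{N1} gives
$N_f(4J_0)\lesssim h(4J_0,\lambda)$. Then \eqref{N2}, \eqref{Ap1} and~\eqref{Ap2}
show that $\kappa f\in X(2J_0,\lambda)$. Hence
$|P^{(j)}(x)|\lesssim\max_i|g_i^{(j)}(x)|$. Take the supremum over $(I,P)$.
\end{proof}

The next result plays the role that the discretizing sequence has in~\cite{GPU}.

\begin{thm}\label{T:disc}
Let $F\subset\AC$ be finite, with $\Phi(F)<\infty$. There are at most countably many
intervals $J_l$ and numbers $\lambda_l>0$ with the following properties.

{\rm(i)} $2J_l$ is $\lambda_l$-light, and $f/2\in X(2J_l,\lambda_l)$ for all
$f\in F$.

{\rm(ii)} $|F^{(j)}|=0$ outside $\bigcup_lJ_l$.

{\rm(iii)} The indices split into an absolutely bounded number of classes, in each
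of which the intervals $2J_l$ are pairwise disjoint.

{\rm(iv)} $\sum_l\lambda_l\lesssim\Phi(F)$.
\end{thm}

\begin{proof}
If $\Phi(F)=0$, then $F=\{0\}$ and the empty family will do. Assume that
$\Phi(F)>0$. Write $e=e_F$ and $N=N_F$, and let $I(x,s)=(x-s,x+s)$. Put
\[
\gamma(J)=\big(N(J)/V(J)\big)^p,
\]
and call $J$ \emph{regular} if $e(J)<\gamma(J)$. Subintervals of a regular interval
are regular. As $s\to\infty$, we have $\gamma(I(x,s))\to0$ and
$e(I(x,s))\to\Phi(F)$. Hence the function
\[
\rho(x)=\sup\{s>0:I(x,s)\text{ is regular}\}
\]
is finite and $1$-Lipschitz.

Choose a maximal family of pairwise disjoint intervals $I(x_l,\rho_l/30)$, where
$\rho_l=\rho(x_l)>0$. Define
\[
J_l=I(x_l,\rho_l/8),\qquad I_l=I(x_l,2\rho_l),\qquad\lambda_l=\gamma(2J_l).
\]
Then $2J_l$ is regular and $I_l$ is not.

(i) We have $N(2J_l)=h(2J_l,\lambda_l)$ and $e(2J_l)<\lambda_l$. So \eqref{N1} says
that $2J_l$ is $\lambda_l$-light. By~\eqref{N2} and~\eqref{Ap1},
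$|F|\le2|2J_l|^{n-1}h(2J_l,\lambda_l)$ on $2J_l$. This proves (i).

(ii) If $\rho(x)>0$, then $I(x,\rho(x)/30)$ meets some $I(x_l,\rho_l/30)$. The
Lipschitz property gives $|x-x_l|<2\rho_l/29$, so $x\in J_l$. If $\rho(x)=0$, then
$N(I)\le V(I)\Phi(F)^{1/p}$ for every interval $I$ centred at $x$. By~\eqref{N2},
\[
\sup_I|F|\le2|I|^{n-1}V(I)\Phi(F)^{\frac1p}=o(|I|^{n-1})\quad\text{as }|I|\to0 .
\]
By Taylor's formula, each $f\in F$ vanishes at $x$ together with its derivatives of
order less than $n$.

(iii) If $2J_l$ meets $2J_m$, then $3/5\le\rho_m/\rho_l\le5/3$. The intervals
$I(x_m,\rho_m/30)$ are disjoint, so each $2J_l$ meets a bounded number of the
others. A greedy colouring gives the classes.

(iv) Apply the first inequality of~\eqref{N2} on $2J_l$ and the second on $3I_l$.
Together with~\eqref{Ap2}, this gives
\begin{equation}\label{split}
\lambda_l\lesssim\gamma(3I_l)+V(J_l)^{-p}\bigg(\int_{3I_l}|F^{(n)}|\bigg)^p .
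\end{equation}
We have $\int_{3I_l}|F^{(n)}|\lesssim|J_l|\inf_{J_l}\mathcal M|F^{(n)}|$.
By~\eqref{Ap1}, the last term of~\eqref{split} is therefore
$\lesssim\int_{J_l}(\mathcal M|F^{(n)}|)^pv$. By (iii) and the boundedness of
$\mathcal M$, these terms add up to $\lesssim\Phi(F)$.

To sum the terms $\gamma(3I_l)$, fix a finite set $L$ of indices. Go through the
intervals $I_l$, $l\in L$, in order of increasing length, and keep each one that is
disjoint from those already kept. For every $l\in L$ there is then a kept interval
$I_{l^*}$ that meets $I_l$ and is not longer than $I_l$. In particular,
$I_{l^*}\subset3I_l$. Since $I_{l^*}$ is not regular, \eqref{Ap2} yields
\[
\gamma(3I_l)\le\bigg(\frac{V(I_{l^*})}{V(3I_l)}\bigg)^p\gamma(I_{l^*})
\lesssim\bigg(\frac{|I_{l^*}|}{|I_l|}\bigg)^{\delta p}e(I_{l^*}).
\]
Fix a kept interval $I_m$ and an integer $k\ge0$. The number of indices $l$ with
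$l^*=m$ and $2^k\le|I_l|/|I_m|<2^{k+1}$ is bounded. Indeed, the corresponding
intervals $I(x_l,\rho_l/30)$ are disjoint, have length $\approx2^k|I_m|$, and lie
within distance $\lesssim2^k|I_m|$ of $I_m$. Since the kept intervals are disjoint,
\[
\sum_{l\in L}\gamma(3I_l)\lesssim\sum_{I_m\text{ kept}}e(I_m)
\sum_{k\ge0}2^{-k\delta p}\lesssim\Phi(F).
\]
As $L$ was arbitrary, (iv) follows.
\end{proof}

The last lemma of this section replaces the operation of taking the maximum of
test functions.

\begin{lem}\label{L:vector}
Suppose that \eqref{main} holds with a constant $C$ for all compactly supported
$f\in\AC$. If $F\subset\AC$ is finite and $\Phi(F)\lesssim1$, then
$\big\||F^{(j)}|\big\|_{L^q(\mu)}\lesssim C$.
\end{lem}

\begin{proof}
Take $J_l,\lambda_l$ from Theorem~\ref{T:disc}. Let $g_{l,0},\dots,g_{l,n}$ be the
functions given by Lemma~\ref{L:local}(ii) for $(J_l,\lambda_l)$. Then
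\[
\int_\R|F^{(j)}|^q\,d\mu\lesssim\sum_{i=0}^n\sum_l\int_{J_l}|g_{l,i}^{(j)}|^q\,d\mu .
\]
Fix $i$ and a finite subset $L$ of one of the classes in
Theorem~\ref{T:disc}(iii). The summands of $g=\sum_{l\in L}g_{l,i}$ have disjoint
supports, so $\Phi(g)\lesssim\sum_l\lambda_l\lesssim1$. Applying~\eqref{main} to
$g$, we obtain $\sum_{l\in L}\int_{J_l}|g_{l,i}^{(j)}|^q\,d\mu\lesssim C^q$. Let
$L$ exhaust the class, and sum over the classes and over $i$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The function $H_t$ does not increase with $t$, so (c) is equivalent to $D<\infty$.
Also, (a) implies (b) with the same constant. It therefore suffices to prove that
(a) holds with $C\lesssim D$, and that (b) implies $D\lesssim C$.

\emph{Sufficiency.} Suppose that $\|H_t\|_{L^q(\mu)}\le t$. By homogeneity, it is
enough to show that $\|f^{(j)}\|_{L^q(\mu)}\lesssim t$ whenever
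$\Phi(f)\le\kappa$. Apply Theorem~\ref{T:disc} to $f$. For a suitable $\kappa$, we
have $\sum_l\lambda_l\le1$. By Lemma~\ref{L:local}(i),
$|f^{(j)}|\lesssim K(\cdot,\lambda_l)$ on $J_l$, and $f^{(j)}$ vanishes outside the
union of these intervals.

If $(J_l,\lambda_l)$ is $t$-critical, then $K(\cdot,\lambda_l)\le H_t$ on $J_l$. If
it is not, then $\int_{J_l}K(\cdot,\lambda_l)^q\,d\mu\le t^q\lambda_l$, because the
other two requirements in the definition are met. Consequently,
\[
\int_\R|f^{(j)}|^q\,d\mu\lesssim\int_\R H_t^q\,d\mu+t^q\sum_l\lambda_l\le2t^q .
\]

\emph{Necessity.} Assume (b) with a constant $C$, and let $0<t<D$. Then
$\|H_t\|_{L^q(\mu)}>t$, and we must show that $t\lesssim C$. For a finite family
$\mathcal A$ of $t$-critical pairs, put
\[
U_{\mathcal A}=\max_{(J,\lambda)\in\mathcal A}K(\cdot,\lambda)\chi_J .
\]
The functions $K(\cdot,\lambda)\chi_J$ are lower semicontinuous. By the Lindel\"of
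property, $H_t$ is the supremum of countably many of them. By monotone convergence,
there is a finite $\mathcal A$ with $\|U_{\mathcal A}\|_{L^q(\mu)}>t$.

Sort the pairs of $\mathcal A$ into generations according to the integer $m\ge0$
for which $2^{-m-1}<\lambda\le2^{-m}$. In each generation, pass to a minimal
subfamily whose intervals have the same union. No point lies in more than two
intervals of such a subfamily. Let $\mathcal B$ consist of all remaining pairs.
By~\eqref{scal}, $U_{\mathcal A}\lesssim U_{\mathcal B}$. Again by~\eqref{scal},
$K(x,2^{-m})$ decays geometrically in $m$. So every $\mathcal B'\subset\mathcal B$
satisfies
\[
\sum_{(J,\lambda)\in\mathcal B'}K(\cdot,\lambda)^q\chi_J\lesssim U_{\mathcal B'}^q .
\]
We integrate this and use criticality to get
\begin{equation}\label{gain}
t^q\sum_{(J,\lambda)\in\mathcal B'}\lambda\lesssim\int_\R U_{\mathcal B'}^q\,d\mu .
\end{equation}

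If $\sum_{\mathcal B}\lambda\le2$, let $\mathcal B'=\mathcal B$. Otherwise, since
each $\lambda$ is at most $1$, we can choose $\mathcal B'\subset\mathcal B$ with
$1<\sum_{\mathcal B'}\lambda\le2$, and we apply~\eqref{gain}. In both cases,
\[
\sum_{(J,\lambda)\in\mathcal B'}\lambda\le2,\qquad
t\lesssim\|U_{\mathcal B'}\|_{L^q(\mu)} .
\]
Let $F$ be the set of all functions provided by Lemma~\ref{L:K} for the pairs in
$\mathcal B'$. Then $\Phi(F)\lesssim1$ and $U_{\mathcal B'}\lesssim|F^{(j)}|$.
Lemma~\ref{L:vector} now gives $t\lesssim C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:top}]
In this proof, call $(J,h)$ \emph{$t$-critical} if $E(J,h)\le1$ and
$h^qa_J>t^qE(J,h)$.

\emph{The bound $C\lesssim D'$.} Suppose that $\|G_t\|_{L^q(\mu)}\le t$ and
$\Phi(f)\le\kappa$. Take $J_l,\lambda_l$ from Theorem~\ref{T:disc}, so that
$\sum_l\lambda_l\le1$, and put $h_l=h(2J_l,\lambda_l)$. Then
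$h_l^pb_{J_l}=\lambda_l$, and $h_l^rc_{J_l}\le\lambda_l$ by lightness. Thus
$E(J_l,h_l)=\lambda_l$. By Lemma~\ref{L:cut}, $|f^{(n-1)}|\lesssim h_l$ on $J_l$.
For each $l$, either $h_l\le G_t$ on $J_l$ or $h_l^q\mu(J_l)\le t^q\lambda_l$. As
before, we conclude that $\int|f^{(n-1)}|^q\,d\mu\lesssim t^q$.

\emph{The bound $D'\lesssim C$.} Let $(J,h)$ be $t$-critical, and put
$\lambda=E(J,h)$. Then $h\le h(2J,\lambda)$ and $hT(2J)\le\lambda^{1/r}$. Choose a
monic $P_0$ of degree $n-1$, with roots in $\overline{2J}$, such that
$h\|P_0\|_{L^r(2J,\nu)}\le2\lambda^{1/r}$. By Lemma~\ref{L:cut}, the function
$g=\eta_JhP_0$ satisfies $\Phi(g)\lesssim\lambda$. Also $g^{(n-1)}\ge h$ on $J$.

Now repeat the necessity part of the preceding proof. Use $h\chi_J$ in place of
$K(\cdot,\lambda)\chi_J$, the number $E(J,h)$ in place of $\lambda$, and the
function $g$ in place of those from Lemma~\ref{L:K}. Define the generations by
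$2^{-m-1}<h\le2^{-m}$, $m\in\mathbb Z$. This gives $t\lesssim C$ for all $t<D'$.

\emph{The four cases.} Let $h_J=1/\max\{b_J^{1/p},c_J^{1/r}\}$. Then
$E(J,h_J)=1$, and $E(J,h)\le1$ exactly when $h\le h_J$. If $t<A$, some $J$
satisfies $h_J^qa_J>t^q$. This pair $(J,h_J)$ is $t$-critical, and so
$\|G_t\|_{L^q(\mu)}>t$. Hence $D'\ge A$. Since $G_t$ does not increase with $t$,
inequality~\eqref{main} holds exactly when $A<\infty$ and $G_t\in L^q(\mu)$ for
some $t>A$.

Fix $t>A$. The set
\[
S_J=\{h>0: h^qa_J>t^qh^pb_J\ \text{ and }\ h^qa_J>t^qh^rc_J\}
\]
is connected and does not contain $h_J$. Thus $G_t(x)$ is the supremum of
$\sup S_J$ over those $J\ni x$ for which $S_J$ is nonempty and lies below $h_J$.

(i) If $q\ge\max\{p,r\}$, a nonempty $S_J$ is unbounded. So $G_t=0$ for all $t>A$,
and $D'=A$.

(ii) If $q<\min\{p,r\}$, then
\[
S_J=\bigg(0,\ \min\Big\{\Big(\frac{a_J}{t^qb_J}\Big)^{\frac1{p-q}},
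\Big(\frac{a_J}{t^qc_J}\Big)^{\frac1{r-q}}\Big\}\bigg),
\]
and this set lies below $h_J$. So $G_t^q$ is comparable to the integrand in (ii),
with constants depending on $t$. This proves that the condition is necessary.
Conversely, $G_1^q$ never exceeds that integrand, so the condition implies
$D'<\infty$.

(iii) Let $p\le q<r$. If $c_J=0$, then $S_J$ is empty or unbounded, and $J$ does
not contribute to $G_t$. It also fails the double inequality in (iii). If $c_J>0$,
put $\bar h=(a_J/(t^qc_J))^{1/(r-q)}$. The set $S_J$ is nonempty exactly when
$\bar h>0$ and $\bar h^{q-p}a_J>t^qb_J$, that is, when
$a_J>t^qb_J^\theta c_J^{1-\theta}$. In that case $\sup S_J=\bar h$ and
$E(J,\bar h)=\bar h^rc_J$. Hence $S_J$ lies below $h_J$ exactly when
$\bar h^rc_J\le1$, that is, when $a_J\le t^qc_J^{q/r}$. Therefore $G_t^q$ is
$t^{-q^2/(r-q)}$ times the integrand in (iii).

(iv) The computation is the same, with the pairs $(p,b_J)$ and $(r,c_J)$
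interchanged. This replaces $\theta$ by $1-\theta$, so the product
$b_J^\theta c_J^{1-\theta}$ is unchanged.
\end{proof}

\end{document}
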